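\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Opt}{\mathcal{O}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Functions of a norm and optimal maps]{The functions $h$ for which $h(\|x-y\|)$ admits optimal transport maps in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lower semicontinuous functions $h$ for which the cost $h(\|x-y\|)$ admits an optimal transport map for every norm on $\R^d$, every absolutely continuous source and every target. No convexity, monotonicity or continuity is assumed. The criterion is explicit and does not depend on the dimension. It is also exact for each individual norm if $h$ is nondecreasing or the norm is strictly convex. For nondecreasing $h$ we give the analogous criterion for mutually singular marginals, which covers all concave $h$. Finally, we characterize the source measures for which the planar existence theorem of Carlier, De Pascale and Santambrogio holds.
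\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be compactly supported probability measures on $\R^d$, let $\|\cdot\|$ be a norm, and let $h:[0,\infty)\to\R\cup\{+\infty\}$ be lower semicontinuous (l.s.c.). Denote by $\Pi(\mu,\nu)$ the set of measures with marginals $\mu$ and $\nu$. The Monge--Kantorovich problem
\begin{equation}\label{MK}
\min\left\{\int h(\|x-y\|)\,\gamma(dx,dy)\;:\;\gamma\in\Pi(\mu,\nu)\right\}
\end{equation}
always has a solution. The question is whether some solution has the form $(\id,T)_\#\mu$, in which case $T$ is called an \emph{optimal map}. We say that the cost is \emph{solvable} if an optimal map exists whenever $\mu\ll\Leb^d$ and the minimum is finite.

Strictly convex costs are solvable \cite{GaMc}, and so are all norms \cite{ChaDeP,BiaDan}. Carlier, De Pascale and Santambrogio \cite[Theorem 4.1]{CDS} proved that $h(\|x-y\|)$ is solvable for every norm on $\R^2$ when $h$ is strictly convex and increasing. Bardelloni and Bianchini \cite{BarBia} then treated superlinear convex costs in every dimension, and indicated how to reach all l.s.c.\ convex costs. Liu, Magnabosco and Xia \cite{LMX} gave a short proof for a class of norms containing the planar and crystalline ones.

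Without convexity, the usual sufficient hypothesis is some form of the twist condition, that is, injectivity of the gradient of the cost \cite{ChaDePtw,LMS}. Injectivity also underlies the results for the Coulomb cost \cite{CFK} and, between mutually singular measures, for strictly concave functions of the Euclidean distance \cite{GaMc,PPS}. It fails if the unit sphere contains a segment or if $h$ has an affine piece.

Here we look for the exact condition on $h$. Put
\[
f(r)=h(|r|),\qquad f_p(r)=f(r)-pr\qquad(r,p\in\R).
\]
Local extrema and derivatives are only considered at points where $f$ is finite. For $J=\R$ or $J=(0,\infty)$, consider the following conditions.
\begin{itemize}
\item[(H1)] For every $p$, the function $f_p$ has at most one strict local minimum point in $J$.
\item[(H2)] The set $N$ is Lebesgue negligible, where $N$ consists of the $r\in J$ such that $f$ is differentiable at $r$ and $f_{f'(r)}$ has a strict local minimum point in $J\setminus\{r\}$.
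\end{itemize}
With $J=\R$ they hold if $h$ is convex and nondecreasing. They also hold if $h$ is nonincreasing and either convex or concave, like $1/r$ or $-r^q$ with $q>0$. They hold for the threshold cost $1_{\{r>1\}}$ and for $\min\{(r-1)_+,1\}$, but fail for $\min\{r,1\}$. With $J=(0,\infty)$ they hold for every concave $h$. We prove the following.
\begin{itemize}
\item The cost $h(\|x-y\|)$ is solvable for all norms in all dimensions if and only if (H1) and (H2) hold on $\R$. Equivalently, it is solvable on the real line (Theorem \ref{main}).
\item For nondecreasing $h$, these conditions are necessary and sufficient for each fixed norm. The conditions on $(0,\infty)$ play the same role for mutually singular marginals (Theorem \ref{main}).
\item A nondecreasing $h$ of class $C^2$ gives a solvable cost only if it is convex, but there are solvable nonconvex examples of class $C^1$ (Corollary \ref{shape} and Remark \ref{cantor}).
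\item The conclusion of \cite[Theorem 4.1]{CDS} holds for a source $\mu$, for all the costs and targets allowed there, if and only if $\mu$ vanishes on every Borel graph in every direction (Theorem \ref{source}).
\end{itemize}

Several tools come from earlier work. Selection by further minimizations is used as in \cite{AKP,ChaDeP}. Forcing two pieces of a plan to overlap after a short time is an idea of Gigli \cite{Gig}. It was combined with discrete targets by Cavalletti and Huesmann \cite{CavHue}; see also \cite{Kel}, and \cite{ChaDeP} for related density estimates. The final reduction to lines follows Sudakov's strategy \cite{Sud}. We avoid convexity by moving all particles through the same \emph{distance}, so that only monotonicity of the cost is needed when two of them meet.

\section{Strategy of selection}\label{strategy}

In this section and the next, $\mu\ll\Leb^d$, the minimum in \eqref{MK} is finite, and $h$ is \emph{unimodal}: $h(r)\ge\min\{h(\alpha),h(\beta)\}$ for $\alpha<r<\beta$. Monotone functions are unimodal, and we shall see that (H1) on $\R$ implies unimodality. We write $|\cdot|$ for the Euclidean norm. The construction has four stages.

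\begin{itemize}
\item We separate attraction from repulsion. The functions
\[
h_+(r)=\sup_{[0,r]}h,\qquad h_-(r)=\sup_{[r,\infty)}h
\]
are l.s.c.\ and monotone, and $h=\min\{h_+,h_-\}$. Let $\Sigma=\{+1\}$ if $h$ is nondecreasing, and $\Sigma=\{+1,-1\}$ otherwise. A triple $\xi=(x,y,\varepsilon)\in\R^d\times\R^d\times\Sigma$ has a \emph{signed length} and, if $y\neq x$, a \emph{direction}:
\[
\rho(\xi)=\varepsilon\|y-x\|,\qquad e(\xi)=(y-x)/\rho(\xi).
\]
A \emph{labelled plan} is a measure on triples whose $(x,y)$-marginal belongs to $\Pi(\mu,\nu)$.
\item We minimize successively, over labelled plans, the integrals of
\[
c_1=h_\varepsilon(\|y-x\|),\qquad c_2=\varepsilon|y-x|,\qquad c_3=w(\rho),
\]
where $w(r)=\exp(-|r|)$. The sets of minimizers $\Opt_1\supset\Opt_2\supset\Opt_3$ are nonempty, convex and weakly compact. Their elements satisfy $c_1=f(\rho)$ almost everywhere and project to solutions of \eqref{MK}. For a fixed label, $c_1$ is a nondecreasing function of $\rho$.
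\item We show that in a plan of $\Opt_2$ the direction is a function of $x$ (Section \ref{direction}). Conditions (H1) and (H2) are not needed for this.
\item Under (H1) and (H2), a plan of $\Opt_3$ uses at most three lengths at almost every point. The remaining splitting is removed by a rearrangement on lines (Section \ref{length}).
\end{itemize}

The \emph{swap} of two triples $(x,y,\varepsilon)$, $(x',y',\varepsilon')$ is the pair $(x',y,\varepsilon)$, $(x,y',\varepsilon')$. The cost of a pair is the sum of the costs of its members.

\begin{lem}\label{mono}
Every $\gamma\in\Opt_k$ is concentrated on a Borel set $\Gamma$ on which $c_1=f(\rho)<\infty$, and such that no swap of two elements of $\Gamma$ lowers $(c_1,\dots,c_k)$ in the lexicographic order.
\end{lem}

\begin{proof}
We use \cite[Proposition 2.1]{BGMS}: if $\gamma$ is a probability measure on a Polish space and a Borel set $B$ of pairs is negligible for every $\pi\in\Pi(\gamma,\gamma)$, then $B\cap(\Gamma\times\Gamma)=\emptyset$ for some set $\Gamma$ of full measure.

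For $j\le k$, let $B_j$ consist of the pairs of finite cost whose swap preserves $c_1,\dots,c_{j-1}$ and lowers $c_j$. Suppose that $\pi(B_j)>0$. Subtract from $\gamma$ half of each marginal of $\pi_{|B_j}$, and add half of each marginal of its image under the swap. The resulting labelled plan contradicts $\gamma\in\Opt_j$.
\end{proof}

This argument does not depend on the form of the costs, and we shall use it for other costs too.

\begin{lem}\label{cross}
Let $(x,y,\varepsilon)$ and $(x',y',\varepsilon')$ have signed lengths $\rho,\rho'$, and write $y=x+\rho e$, $y'=x'+\rho'e'$ with $\|e\|=\|e'\|=1$. Suppose that
\begin{equation}\label{meet}
x+se=x'+s'e',\qquad 0<s<|\rho|,\qquad s'=0\ \text{ or }\ 0<s'<|\rho'|.
\end{equation}
Then the signed lengths after the swap are at most $\rho-s+s'$ and $\rho'+s-s'$ respectively. The swap does not raise $c_2$, and it lowers $c_2$ if $\rho'\ne0$ and $e\neq e'$.
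\end{lem}

\begin{proof}
Let $z=x+se$, and let $n$ be any norm. We have $\varepsilon n(y-z)=\varepsilon n(y-x)-n(z-x)$, and likewise for the second triple. The triangle inequality gives
\begin{align*}
\varepsilon n(y-x')&\le\varepsilon n(y-x)-n(z-x)+n(z-x'),\\
\varepsilon' n(y'-x)&\le\varepsilon' n(y'-x')-n(z-x')+n(z-x).
\end{align*}
Take $n=\|\cdot\|$ for the first assertion. For the second, take $n=|\cdot|$ and add. If $\rho'\neq0$, then $y'-x=(\rho'-s')e'+se$, where $\rho'-s'$ is nonzero and has sign $\varepsilon'$. Equality in the second Euclidean inequality then forces $e$ and $e'$ to be positively proportional, hence equal.
\end{proof}

\section{The direction of the displacement}\label{direction}

A \emph{block} of $\gamma$ is a measure $\gamma'\le\gamma$ concentrated on $A\times Y\times\{\varepsilon\}$ with first marginal $\theta\Leb^d_{|A}$. Here $A,Y$ are disjoint compact sets, $\Leb^d(A)>0$, and $\theta>0$ is a constant. Let $\delta_0$ be the $\|\cdot\|$-distance between $A$ and $Y$. For $0<s<\delta_0$ put
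\[
\kappa(s)=(1-s/\delta_0)^{d-1},\qquad E_s(\xi)=x+se(\xi).
\]

\begin{lem}\label{replace}
Let $\gamma'$ be a block of $\gamma\in\Opt_2$. There is a measure $\tilde\gamma$ with the same label and the same marginals as $\gamma'$ such that $\gamma-\gamma'+\tilde\gamma\in\Opt_2$ and
\begin{equation}\label{dens}
(E_s)_\#\tilde\gamma\le\theta\,\kappa(s)^{-1}\Leb^d\qquad(0<s<\delta_0).
\end{equation}
\end{lem}

\begin{proof}
The label $\varepsilon$ is fixed throughout. Let $\mu',\nu'$ be the marginals of $\gamma'$. Since $\gamma\in\Opt_1$, the number $m=\int c_1\,d\gamma'$ is the least $c_1$-cost in $\Pi(\mu',\nu')$. Choose Borel maps $Q_n:Y\to Y$ with finite range and $\|Q_ny-y\|\le1/n$. Set $\nu_n=(Q_n)_\#\nu'$ and
\[
c_{1,n}(x,y)=h_\varepsilon\big((\|y-x\|-\varepsilon/n)_+\big).
\]
These costs are l.s.c.\ and nondecreasing in $\rho$, and they increase to $c_1$. Consequently, if $\pi_n\in\Pi(\mu',\nu_n)$ converges weakly to $\pi$ along a subsequence, then along that subsequence
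\begin{equation}\label{liminf}
\liminf\int c_{1,n}\,d\pi_n\ge\int c_1\,d\pi\ge m.
\end{equation}
Also $c_{1,n}(x,Q_ny)\le c_1(x,y)$. So the least $c_{1,n}$-cost $m_n$ in $\Pi(\mu',\nu_n)$ satisfies $m_n\le m$ and $m_n\to m$.

Let $\eta_n=\sqrt{m-m_n}+1/n$, and let $\gamma_n\in\Pi(\mu',\nu_n)$ be optimal for $c_{1,n}+\eta_nc_2$. Comparison with the image of $\gamma'$ under $(x,y)\mapsto(x,Q_ny)$ gives
\[
\int c_{1,n}\,d\gamma_n+\eta_n\int c_2\,d\gamma_n\le m+\eta_n\Big(\int c_2\,d\gamma'+o(1)\Big).
\]
Let $\tilde\gamma$ be a weak limit point of $(\gamma_n)$. By \eqref{liminf}, $\int c_1\,d\tilde\gamma=m$. Since $(m-m_n)/\eta_n\to0$, we also have $\int c_2\,d\tilde\gamma\le\int c_2\,d\gamma'$. Thus $\gamma-\gamma'+\tilde\gamma\in\Opt_2$.

As $E_s$ is continuous on $A\times Y$, it suffices to prove \eqref{dens} for $\gamma_n$. Write $\gamma_n=\sum_j(\theta_j\Leb^d)\otimes\delta_{y_j}$ with $\sum_j\theta_j\le\theta$. We may assume that $\theta_j(x)>0$ only if $x\in A$ and $(x,y_j)$ lies in a fixed set on which no swap lowers $c_{1,n}+\eta_nc_2$, and on which this cost is finite.

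The map $\Phi_j(x)=E_s(x,y_j,\varepsilon)$ preserves the half-lines issuing from $y_j$, and changes the distance $r=\|x-y_j\|$ into $r-\varepsilon s$. It is therefore injective. By polar coordinates, the density of $(\Phi_j)_\#(\theta_j\Leb^d)$ at $\Phi_j(x)$ is
\[
\theta_j(x)\Big(\frac r{r-\varepsilon s}\Big)^{d-1}\le\frac{\theta_j(x)}{\kappa(s)}.
\]
Suppose that $\Phi_j(x)=\Phi_k(x')$ with $\theta_j(x)>0$ and $\theta_k(x')>0$. By Lemma \ref{cross} with $s'=s$, the swap does not raise $c_{1,n}$, and it lowers $c_2$ unless the two directions agree. So they agree, and $x=x'$. Summing the densities over $j$ proves the bound.
\end{proof}

For a labelled plan $\gamma$, let $X$ be the set where a Borel density of the first marginal of $\gamma_{|\{y\neq x\}}$ is positive.

\begin{thm}\label{dir}
Let $h$ be l.s.c.\ and unimodal, and let $\gamma\in\Opt_2$.
\begin{itemize}
\item[(a)] There is a Borel field $e(x)$ of unit vectors such that $y=x+\rho\, e(x)$ $\gamma$-almost everywhere.
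\item[(b)] Every measurable subset of $X$ of positive Lebesgue measure contains a compact set $A$ of positive measure such that, for all small $s>0$,
\begin{equation}\label{noncollapse}
\Leb^d\big((\id+se)(B)\big)\ge\kappa(s)\,\Leb^d(B)\quad\text{for every Borel }B\subset A,
\end{equation}
where $\kappa(s)\to1$ as $s\to0$. In particular, for every small $s>0$ there is $x\in A$ with $x+se(x)\in A$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Disintegrate $\gamma$ with respect to $x$. Suppose that, for a non-negligible set of $x$, the support of $\gamma_x$ contains two points with $y\ne x$ and different directions. Using a countable base, we find closed balls $D,Y_1,Y_2$ and labels $\varepsilon_1,\varepsilon_2$ with the following properties: $D\cap Y_i=\emptyset$; the sets $Z_i=D\times Y_i\times\{\varepsilon_i\}$ have no direction in common; and both $\gamma_x(Y_i\times\{\varepsilon_i\})$ are positive on a subset of $D$ of positive $\mu$-measure.

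The first marginals of the measures $\gamma_{|Z_i}$ thus have densities at least $\theta>0$ on a common compact set $A\subset D$ of positive measure. Multiplying by suitable functions of $x$, we get two blocks, carried by $Z_1$ and $Z_2$, with first marginal $\theta\Leb^d_{|A}$. Replace them one after the other by Lemma \ref{replace}. Let $\tilde\Gamma$ be the set given by Lemma \ref{mono} for the resulting plan of $\Opt_2$.

By \eqref{dens}, each of the two sets $E_s(\tilde\Gamma\cap Z_i\cap\{x\in A\})$ has measure at least $(1-o(1))\Leb^d(A)$ as $s\to0$. Both lie in the closed $s$-neighbourhood of $A$, whose measure tends to $\Leb^d(A)$. So they intersect for small $s$. Lemma \ref{cross} with $s'=s$ now gives a swap in $\tilde\Gamma$ that does not raise $c_1$ and lowers $c_2$, a contradiction.

(b) The given set contains the base $A$ of a block $\gamma'$. Let $\tilde\gamma$ be its replacement, and apply (a) to $\gamma-\frac12\gamma'+\frac12\tilde\gamma\in\Opt_2$. This plan dominates both $\gamma'/2$ and $\tilde\gamma/2$, which have the same first marginal. Hence $\tilde\gamma$ also uses the direction $e(x)$. Now \eqref{dens} reads $(\id+se)_\#\Leb^d_{|A}\le\kappa(s)^{-1}\Leb^d$, which gives \eqref{noncollapse}. The neighbourhood argument above shows that $A$ meets $(\id+se)(A)$ for small $s$.
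\end{proof}

\section{The length of the displacement}\label{length}

\subsection{Costs of one variable}

A \emph{valley} of $f_p$ is an interval $[\alpha,\beta]\subset J$ such that
\[
\min_{[\alpha,\beta]}f_p<\min\{f_p(\alpha),f_p(\beta)\}.
\]
Let $r\in J$ and $f(r)<\infty$. For a given $p$, we call $r$ \emph{right-blocked} if $f_p(r+s)>f_p(r)$ for all small $s>0$, and \emph{right-free} if $f_p(r+s)\le f_p(r)$ for all small $s>0$. \emph{Left-blocked} and \emph{left-free} are defined using $r-s$. We call $r$ \emph{$p$-critical} if its one-sided derivatives satisfy $f'_-(r)\le p\le f'_+(r)$.

\begin{lem}\label{oned}
{\rm(a)} Condition {\rm(H1)} holds if and only if no $f_p$ has two valleys with disjoint interiors. If it fails, it fails for some $p\neq0$.

If {\rm(H1)} holds, we have in addition:
\begin{itemize}
\item[(b)] If $r\in J$ and $f(r)<\infty$, each of $f_p(r\pm s)-f_p(r)$ has a constant sign (positive, negative or zero) for small $s>0$. Thus $r$ is either blocked or free on each side, and $f'_\pm(r)$ exist in $[-\infty,\infty]$.
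\item[(c)] For each $p$ there is at most one left-blocked $p$-critical point, denoted $a_p$, and at most one right-blocked $p$-critical point, denoted $b_p$. They exist and coincide exactly when $f_p$ has a strict local minimum in $J$.
\item[(d)] There is a countable set $P$ such that, if $p\notin P$ and $f_p$ has no strict local minimum in $J$, there is at most one $p$-critical point.
\end{itemize}
\end{lem}

\begin{proof}
(a) A strict local minimum point lies in arbitrarily small valleys. Conversely, a valley $I$ of $f_p$ is a valley of $f_q$ for $q$ near $p$. The concave function $q\mapsto\min_If_q$ is differentiable outside a countable set. Where it is differentiable, the minimizer is unique, and so it is a strict local minimum point. Both assertions follow.

(b) By (a), some interval $(r,r+\delta)$ contains no valley of $f_p$. Then $f_p$ is unimodal there, hence monotone on a smaller interval $(r,r+\delta')$. This gives the constant sign, and the left side is similar. As $p$ is arbitrary, the difference quotients of $f$ have one-sided limits.

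(c) Let $r$ be $p$-critical and right-blocked. Pick $\beta>r$ close to $r$, so that $f_p(\beta)>f_p(r)$. For all $q>p$ close enough to $p$ we still have $f_q(\beta)>f_q(r)$. Since $f_-'(r)<q$, we also have $f_q(\alpha)>f_q(r)$ for $\alpha<r$ close to $r$. Thus any prescribed neighbourhood of $r$ contains a valley of $f_q$ for all $q$ in some interval $(p,p+\eta)$. Two such points would contradict (a). For left-blocked points use $q<p$. The last assertion follows from the definitions.

(d) Let $U$ be the open set of those $q$ for which $f_q$ has a valley. Let $P$ consist of the endpoints of the components of $U$ and the slopes of the affine pieces of $f$. Let $p$ be as in the statement. By (b), all local extrema of $f_p$ are strict, so $p\notin U$. By the proof of (c), a blocked $p$-critical point would make $p$ an endpoint of a component of $U$. So all $p$-critical points are strict local maxima of $f_p$. Two of them would bound a valley.
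\end{proof}

\begin{rmk}
Under (H1), the signs and derivatives in (b) can be computed along $s=1/n$, so they are Borel functions of $(p,r)$. Since $f$ is l.s.c., an affine upper bound for $f$ on an interval can be tested on a countable dense set. It follows that the sets used below lie in the $\sigma$-algebra generated by the analytic sets, and are universally measurable. We replace them by Borel subsets of the same measure when needed.
\end{rmk}

\subsection{Removing the splitting}

\begin{thm}\label{exist}
Let $\|\cdot\|$ be any norm on $\R^d$, let $\mu\ll\Leb^d$, and let the minimum in \eqref{MK} be finite. Assume {\rm(H1)} and {\rm(H2)}. If $J=(0,\infty)$, assume also that $h$ is nondecreasing and $\mu\perp\nu$. Then an optimal map exists.
\end{thm}

\begin{proof}
The function $h$ is unimodal. Indeed, for $J=\R$, a failure would give two valleys $[\alpha,\beta]$ and $[-\beta,-\alpha]$ of $f$, with $\alpha\ge0$.

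Fix $\gamma\in\Opt_3$, and take $\Gamma$, $X$ and $e$ from Lemma \ref{mono} and Theorem \ref{dir}. We may assume that every triple of $\Gamma$ satisfies $y=x+\rho e(x)$, and that $x\in X$ if $\rho\neq0$. We may also assume that $\rho\in J$, because a plan between mutually singular measures does not charge the diagonal. Let $R(x)$ be the set of signed lengths of the triples of $\Gamma$ starting at $x$.

On $\Gamma$ we have $h_\varepsilon(|\rho|)=f(\rho)$. By unimodality, $f$ is then nondecreasing on $\{r\le\rho:\varepsilon r\ge0\}$. In particular,
\begin{equation}\label{leftmono}
\text{$f$ is nondecreasing on a left neighbourhood of each }\rho\in R(x)\setminus\{0\}.
\end{equation}
It also follows that a triple with the same label and with signed length at most $\rho+t$ has $c_1\le f(\rho+t)$ if $t\le0$, and $c_1\le\sup_{[\rho,\rho+t]}f$ if $t\geq0$.

Now let $\rho\in R(x)$ and $\rho'\in R(x')$ satisfy \eqref{meet}, with $e=e(x)$, $e'=e(x')$ and $t=s-s'>0$. Lemmas \ref{mono} and \ref{cross} give
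\begin{equation}\label{M1}
f(\rho)+f(\rho')\le f(\rho-t)+\sup_{[\rho',\rho'+t]}f.
\end{equation}
If $s'=0$ and equality holds in \eqref{M1}, the swap raises neither $c_1$ nor $c_2$. It therefore preserves both, and cannot lower $c_3$. In that case
\begin{equation}\label{M2}
\big(e(x')=e(x)\ \text{ or }\ \rho'=0\big)\quad\text{and}\quad w(\rho)+w(\rho')\le w(\rho-s)+w(\rho'+s).
\end{equation}

\step{Step 1: a negligible set of lengths.}
Let $M$ be the set of $r\in J\setminus\{0\}$ such that $p_r:=f'_-(r)\in[0,\infty)$, $r$ is a strict local maximum point of $f_{p_r}$, and either $r\in N$ or $p_r=0$. A function has at most countably many strict local maxima, so $\Leb^1(M)=0$ by (H2). We claim that $\gamma(\{\rho\in M\})=0$.

Otherwise there are $\delta>0$ and a compact set $C\subset M\setminus[-\delta,\delta]$ of diameter less than $\delta$ such that $\gamma(\{\rho\in C\})>0$ and
\begin{equation}\label{tangent}
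f(r+\tau)<f(r)+p_r\tau\qquad(r\in C,\ 0<|\tau|\le\delta).
\end{equation}
Adding two such inequalities shows that $r\mapsto p_r$ is nonincreasing on $C$. Take $A\subset\{x:R(x)\cap C\neq\emptyset\}$ as in Theorem \ref{dir}(b).

List the intervals $[k\eta,(k+1)\eta)$, $k\in\mathbb Z$, that meet $C$ as $I_1,\dots,I_n$, from right to left. Since $C$ is compact and negligible, $n\eta\to0$ as $\eta\to0$, and we may assume $2n\eta<\delta$. Partition $A$ into sets $A_j$ on which $R(x)\cap C\cap I_j\neq\emptyset$. We show that the $2n$ sets
\begin{equation}\label{copies}
(\id+se)(A_j),\qquad s\in\{(2j-1)\eta,\,2j\eta\},\quad1\le j\le n,
\end{equation}
are pairwise disjoint.

Suppose that two of them meet, with parameters $s>s'$ and hence $j\ge j'$. Then \eqref{M1} holds for some $\rho\in C\cap I_j$ and $\rho'\in C\cap I_{j'}$, and $\rho-\rho'<\eta\le t$. Put $\alpha=\min\{\rho,\rho'\}$ and $\beta=\max\{\rho,\rho'\}$. We have $\rho-t=\alpha-\tau$ and $\rho'+t=\beta+\tau$ with $0<\tau\le t$. By \eqref{tangent} and $0\le p_\beta\le p_\alpha$, the right side of \eqref{M1} is strictly less than
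\[
f(\alpha)-p_\alpha\tau+f(\beta)+p_\beta\tau\le f(\rho)+f(\rho').
\]
This contradiction proves disjointness.

By \eqref{noncollapse}, the union of the sets \eqref{copies} has measure at least $(2-o(1))\Leb^d(A)$. But it lies in the closed $2n\eta$-neighbourhood of $A$, which is impossible for small $\eta$. The claim follows, and we remove $\{\rho\in M\}$ from $\Gamma$.

\step{Step 2: a common slope.}
For almost every $x$,
\begin{equation}\label{slope}
f'_-(\rho)\le\max\{f'_+(\rho'),0\}\qquad\text{for all }\rho\in R(x)\setminus\{0\},\ \rho'\in R(x).
\end{equation}
Otherwise there are rationals $q>q'>0$ and $\delta>0$, and a set of positive measure each point of which has lengths $\rho,\rho'$ with $|\rho|>\delta$ and
\[
f(\rho-s)\le f(\rho)-qs,\qquad f(\rho'+s)\le f(\rho')+q's\qquad(0\le s\le\delta).
\]
By Theorem \ref{dir}(b), this set contains two points $x$ and $x'=x+se(x)$ with $0<s<\delta$. The length $\rho$ at $x$ and the length $\rho'$ at $x'$ violate \eqref{M1}.

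Let $S\subset X$ be the set of points that satisfy \eqref{slope} and have at least two lengths. Outside $S$ the plan is already induced by a map. For $x\in S$ put
\[
p=p(x)=\sup\{f'_-(\rho):\rho\in R(x)\setminus\{0\}\}.
\]
By \eqref{leftmono}, $p\ge0$. If $p=\infty$, then $f_+'=\infty$ at two points, and for large $q$ the function $f_q$ has a small valley around each of them. So $p$ is finite.

By \eqref{slope}, a length $\rho\in R(x)$ with $f'_+(\rho)\ge0$ is $p$-critical; for $\rho=0$ we use $f'_-(0)=-f'_+(0)$. If instead $f'_+(\rho)<0$, then $p=0$, and $\rho$ is free on both sides, by \eqref{leftmono} or by evenness. Consequently
\begin{equation}\label{free}
\rho\in R(x)\text{ is left-free unless }\rho=a_p,\text{ and right-free unless }\rho=b_p.
\end{equation}

\step{Step 3: only countably many slopes occur.}
Let $x\in S$ and $p=p(x)$. Suppose that $f_p$ has a strict local minimum in $J$, necessarily at $a_p=b_p$. By (H2), $f$ has no affine piece of slope $p$ in $J$. Pick $\rho\in R(x)\setminus\{a_p\}$. By \eqref{free} and Lemma \ref{oned}(b), it is a strict local maximum point of $f_p$.

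If $p>0$, then $\rho$ is also $p$-critical, so $f'(\rho)=p$. Hence $\rho\in N$, and $\rho\ne0$ because $f$ is even. If $p=0$, then $J=\R$, since a nondecreasing $h$ has no strict local minimum in $(0,\infty)$. Evenness and (H1) then give $a_0=0$, so $\rho\neq0$ and $f'_-(\rho)=0$. In both cases $\rho\in M$, which was excluded.

Thus $f_p$ has no strict local minimum in $J$. By Lemma \ref{oned}(d), $p\in P\cup\{0\}$. From now on we fix such a $p$ and work on $S_p=\{x\in S:p(x)=p\}$. The points $a_p$ and $b_p$ are distinct if both exist.

\step{Step 4: at most three lengths.}
For almost every $x\in S_p$, the set $R(x)$ does not contain a left-free $\rho\neq0$ and a right-free $\rho'$ with $w'_+(\rho')<w'(\rho)$. Otherwise there are rationals $q>q'$ and $\delta>0$ such that, on a set of positive measure, two such lengths satisfy $|\rho|>\delta$ and, for $0\le s\le\delta$,
\begin{gather}
f_p(\rho-s)\le f_p(\rho),\qquad f_p(\rho'+s)\le f_p(\rho'),\label{window}\\
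w(\rho-s)\le w(\rho)-qs,\qquad w(\rho'+s)\le w(\rho')+q's.\notag
\end{gather}
Choose $x$ and $x'=x+se(x)$ in this set, as in Step 2. Since $p\ge0$, \eqref{window} gives equality in \eqref{M1}. The last line then contradicts \eqref{M2}. We discard the exceptional points.

The function $w'_+$ is injective on $\R$ and is smallest at $0$. Suppose that $0\in R(x)$. If $p>0$, then $f'_-(0)\le-p$, so $0=a_p\neq b_p$. If $p=0$, then $0$ is right-free, since otherwise it would be a strict local minimum point of the even function $f$. In both cases $0$ is right-free and the other lengths are left-free, by \eqref{free} or \eqref{leftmono}. We have just excluded this, so $0\notin R(x)$.

Injectivity of $w'_+$ also shows that at most one element $\rho_*(x)$ of $R(x)$ is free on both sides. Therefore
\[
R(x)\subset\{a_p,\rho_*(x),b_p\}\setminus\{0\}.
\]
Since $R(x)$ has at least two elements, it contains a left-free and a right-free length.

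\step{Step 5: no atoms on lines.}
Let $\ell(x)$ be the line through $x$ oriented by $e(x)$, and disintegrate $\mu_{|S_p}$ with respect to $\ell$. Almost all conditional measures $\mu_\ell$ are nonatomic. Otherwise some set $\{x:\mu_{\ell(x)}(\{x\})\ge1/k\}$ has positive measure. The map $\ell$ is finite-to-one there, so it is injective on a Borel subset of positive measure.

Shrinking this subset, we may assume that each of its points has lengths $\rho,\rho'$ satisfying \eqref{window} with a fixed $\delta<|\rho|$. Take $x$ and $x'=x+se(x)$ in it, with $0<s<\delta$. Equality holds in \eqref{M1} and $\rho'\neq0$, so \eqref{M2} gives $e(x')=e(x)$. Thus $\ell(x')=\ell(x)$, a contradiction.

\step{Step 6: rearrangement.}
By \eqref{free} and Step 4, we can partition $S_p$ into countably many Borel sets $E$ with the following property. There is $\delta>0$, at least as large as the $\|\cdot\|$-diameter of $E$, such that for $x\in E$ and $\rho\in R(x)$,
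\begin{equation}\label{move}
f(\rho+\tau)\le f(\rho)+p\tau\quad\text{if }
\begin{cases}0\le\tau\le\delta\text{ and }\rho\neq b_p,\text{ or}\\
-\delta\le\tau\le0\text{ and }\rho\neq a_p.\end{cases}
\end{equation}
Put $(\rho_1,\rho_2,\rho_3)=(a_p,\rho_*,b_p)$ and $T_i(x)=x+\rho_i(x)e(x)$. Over $E$, the $(x,y)$-marginal of $\gamma$ is $\sum_i(\id,T_i)_\#(\theta_i\mu_{|E})$, where $\sum_i\theta_i=1$ and $\theta_i=0$ wherever the $i$-th length is absent.

Let $\mu_\ell$ now denote the conditional measures of $\mu_{|E}$, which are nonatomic. Following the orientation of $\ell$, cut $\mu_\ell$ into three consecutive pieces of masses $\int\theta_i\,d\mu_\ell$, $i=1,2,3$. On the $i$-th piece, let $W$ be the nondecreasing map that sends this piece to $\theta_i\mu_\ell$, and put $T=T_i\circ W$. These maps are given by distribution functions and their generalized inverses, so they are jointly measurable. By construction $W$ preserves $\mu_\ell$, and $T_\#\mu_{|E}=\sum_i(T_i)_\#(\theta_i\mu_{|E})$.

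Write $W(x)=x+\tau(x)e(x)$. Then $|\tau|\le\delta$ and $\int\tau\,d\mu_\ell=0$. The first piece is the leftmost submeasure of $\mu_\ell$ of its mass, so $\tau\ge0$ on it. Likewise $\tau\le0$ on the third piece. On the $i$-th piece,
\[
T(x)-x=\big(\rho_i(W(x))+\tau(x)\big)e(x),
\]
and the signs of $\tau$ allow us to apply \eqref{move}. Hence
\[
\int_Eh(\|T(x)-x\|)\,d\mu\le\sum_i\int_Ef(\rho_i)\,\theta_i\,d\mu+p\int_E\tau\,d\mu=\int_{\{x\in E\}}c_1\,d\gamma.
\]
Doing this for the countably many $p$ and $E$ produces an optimal map.
\end{proof}

\begin{rmk}
If $h$ is bounded below, the supports need not be compact. Cutting an optimal plan according to the unit cube containing $x$ reduces the problem to a compactly supported source. Then replace $c_2$ by the bounded cost $\varepsilon(|y-x|-|y|)$. The added term is unaffected by swaps and by the replacement of blocks, so the proof is unchanged.
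\end{rmk}

\section{Application: the solvable costs $h(\|x-y\|)$ in $\R^d$}

\begin{thm}\label{main}
For an l.s.c.\ function $h:[0,\infty)\to\R\cup\{+\infty\}$, the following are equivalent:
\begin{itemize}
\item[(i)] {\rm(H1)} and {\rm(H2)} hold with $J=\R$;
\item[(ii)] $h(\|x-y\|)$ is solvable for every $d\ge1$ and every norm on $\R^d$;
\item[(iii)] $h(\|x-y\|)$ is solvable for some $d\ge1$ and some strictly convex norm on $\R^d$.
\end{itemize}
Suppose now that $h$ is nondecreasing, and fix any $d$ and any norm. Then the cost is solvable if and only if {\rm(i)} holds. Moreover, an optimal map exists for all $\mu\ll\Leb^d$ and $\nu\perp\mu$ with finite minimal cost if and only if {\rm(H1)} and {\rm(H2)} hold with $J=(0,\infty)$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{exist}. Assume that the conditions fail on $J$, and that either $h$ is nondecreasing, or $J=\R$ and the norm is strictly convex. We construct marginals with finite minimal cost and no optimal map. Their supports will be disjoint if $J=(0,\infty)$. Write $c(x,y)=h(\|x-y\|)$.

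\step{Step 1: a criterion for splitting.}
Let $A$ be a compact set of positive measure. Let $\phi$, $T_1$, $T_2$ and $x\mapsto c(x,T_ix)$ be finite and continuous on $A$, with $T_1(A)\cap T_2(A)=\emptyset$. Suppose that
\begin{equation}\label{contact}
c(x',T_ix)-\phi(x')\ge c(x,T_ix)-\phi(x)\qquad(x,x'\in A,\ i=1,2),
\end{equation}
with strict inequality when $i=2$ and $x'\ne x$. In particular $T_2$ is injective. Let $\mu$ be uniform on $A$ and $\nu=\frac12\sum_i(T_i)_\#\mu$. We claim that there is no optimal map.

The function $\psi(y)=\min_{x'\in A}(c(x',y)-\phi(x'))$ is l.s.c.\ and bounded on $T_1(A)\cup T_2(A)$. By \eqref{contact}, the plan $\frac12\sum_i(\id,T_i)_\#\mu$ is concentrated on $\{\phi+\psi=c\}$. Hence so is every optimal plan. An optimal map $T$ would thus agree with $T_2$ almost everywhere on $B=T^{-1}(T_2(A))$, and $\mu(B)=1/2$. This gives $\nu(T_2(B))\ge1/2$, whereas $\nu(T_2(B))=\mu(B)/2=1/4$.

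\step{Step 2: a family of lines.}
If $h$ is nondecreasing, take an exposed point $u$ of the unit ball and a linear form $L$ with $L(u)=1$ and $L(z)<\|z\|$ for $z\notin[0,\infty)u$. Put $u(x)=u$, and allow only $\rho\ge0$ below. Otherwise put $L(x)=\|x\|$ and $u(x)=x/\|x\|$ for $x\neq0$, and allow $\rho\ge0$ or $\rho<-\|x\|$.

Let $y=x+\rho u(x)$. Given $x'$, put $\tilde\rho=\|y-x'\|$ if $\rho\ge0$ and $\tilde\rho=-\|y-x'\|$ if $\rho<0$. Then $c(x',y)=f(\tilde\rho)$, and
\begin{equation}\label{lines}
\begin{gathered}
|\tilde\rho-\rho|\le\|x-x'\|,\qquad\tilde\rho\ge\rho+L(x)-L(x'),\\
\tilde\rho=\rho\ \text{ and }\ L(x)=L(x')\quad\Longrightarrow\quad x=x'.
\end{gathered}
\end{equation}
In the first setting this follows from the choice of $L$. In the second it follows from $\|y\|-\|x'\|\le\|y-x'\|\le\|y\|+\|x'\|$ and the equality cases for a strictly convex norm.

If $J=\R$, the symmetry $(r,p)\mapsto(-r,-p)$ allows us to take slopes nonnegative. If $J=(0,\infty)$, a strict local minimum of $f_p$ in $J$ forces $p>0$. If $h$ is nondecreasing and $p>0$, the local minimum points of $f_p$ and the points where $f'=p$ are nonnegative. So the lengths used below are allowed, provided $A$ is close to the origin. If $J=(0,\infty)$ they are bounded away from zero, so the supports are disjoint when $A$ is small.

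\step{Step 3: two local minima.}
Suppose that $f_p$ has a strict local minimum at $\rho_2\in J$ and a local minimum at another point $\rho_1\in J$. Suppose also that either $p>0$, or $p=\rho_2=0<\rho_1$. Take a small closed ball $A$ near the origin and not containing it. Set $T_ix=x+\rho_iu(x)$ and $\phi=-pL$. For $y=T_ix$, \eqref{lines} gives
\[
f(\tilde\rho)\ge f(\rho_i)+p(\tilde\rho-\rho_i)\ge f(\rho_i)+\phi(x')-\phi(x),
\]
which is \eqref{contact}. Equality for $i=2$ forces $\tilde\rho=\rho_2$. It then forces $x'=x$, by \eqref{lines} if $p>0$ and directly if $\rho_2=0$. So Step 1 applies. By Lemma \ref{oned}(a), this covers every failure of (H1).

\step{Step 4: {\rm(H1)} holds and {\rm(H2)} fails.}
By Lemma \ref{oned}(c), each $r\in N$ is free on both sides for $p=f'(r)$, so it is a local maximum point of $f_p$. Suppose first that $N\cap\{f'=0\}$ is not negligible. Then $J=\R$, $a_0=0$, and one of these maxima is not strict. By Lemma \ref{oned}(b), $f$ is constant and finite on an interval, and Step 3 applies with $p=0$.

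Otherwise $N\cap\{f'>0\}$ has positive measure. Put $a(r)=a_{f'(r)}$. By Lusin's theorem there is a compact subset $C$ of positive measure on which $f$ and $a$ are continuous. Shrinking $C$, we may assume that each of $r$ and $a(r)$ is either nonnegative throughout $C$ or negative throughout $C$. We may also assume that there is $\delta>0$ such that, for $r\in C$, $p=f'(r)$ and $0<|t|\le\delta$,
\[
f_p(a(r)+t)>f_p(a(r)),\qquad f_p(r+t)\le f_p(r),\qquad f(r+|t|)\ge f(r).
\]
Take a density point $r_0$ of $C$ and a point $x_0\neq0$ near the origin. For small $\eta>0$ define
\begin{gather*}
r(x)=r_0+L(x_0)-L(x),\qquad A=\{x:\|x-x_0\|\le\eta,\ r(x)\in C\},\\
T_1x=x+r(x)u(x),\qquad T_2x=x+a(r(x))u(x),\qquad\phi(x)=f(r(x)).
\end{gather*}
The set $A$ has positive measure, by Fubini's theorem in linear or polar coordinates. The images of $T_1$ and $T_2$ are disjoint because $a(r_0)\neq r_0$.

For $y=T_1x$, \eqref{lines} gives $r(x')\le\tilde\rho\le r(x')+\delta$. Hence $f(\tilde\rho)\ge\phi(x')$, which is \eqref{contact} for $i=1$. For $y=T_2x$, write $a=a(r(x))$ and $p=f'(r(x))$. Then
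\[
f(\tilde\rho)\ge f(a)+p(\tilde\rho-a)\ge f(a)+p\,(r(x')-r(x))\ge f(a)+\phi(x')-\phi(x).
\]
Equality forces $\tilde\rho=a$ and $L(x)=L(x')$, hence $x=x'$. Step 1 applies again.
\end{proof}

For nondecreasing $h$, the criterion describes the shape of the graph.

\begin{cor}\label{shape}
Let $h$ be finite, nondecreasing and l.s.c., and let $R$ be the supremum of those $r\geq0$ for which $h$ is convex on $[0,r]$. For any given norm, the cost is solvable if and only if either $R=\infty$, or both of the following hold:
\begin{itemize}
\item $h$ is concave on $(R,\infty)$;
\item for almost every $r>R$, $h$ is affine with slope $h'(r)$ on some nontrivial subinterval of $[0,R]$.
\end{itemize}
\end{cor}

\begin{proof}
A convex $f$ satisfies (H1) and (H2), so let $R<\infty$. Suppose that $h$ is not concave on some $[\alpha,\beta]$ with $\alpha>R$. It is not convex on $[0,\alpha]$ either. So there are four chords, ordered from left to right, with nonnegative slopes $s_1>s_2$ and $s_3<s_4$. Choose $q$ with $\min\{s_2,s_3\}<q<\min\{s_1,s_4\}$. The function $f_q$ tends to $+\infty$ at $-\infty$. It rises along the first chord, falls along the second or third, and rises along the fourth. Thus it has two valleys with disjoint interiors, and (H1) fails.

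Suppose now that $h$ is concave on $(R,\infty)$. Strict local minimum points of $f_p$ lie in $[-R,R]$, where $f$ is convex. So (H1) holds and $N\cap(-R,R)=\emptyset$. Let $r>R$ and $p=h'(r)$. If $h$ has an affine piece of slope $p$ in $[0,R]$, then $f_p$ has no strict local minimum, and $r\notin N$.

Otherwise $f_p$ has a unique minimizer $a\ge0$ on $[-R,R]$. We check that it is a strict local minimum point in $\R$, so that $r\in N$. This is clear if $a<R$. If $a=R$, note that $f_p$ is nondecreasing on $[R,r]$. It cannot be constant on any $[R,R+s]$, since $h$ would then be convex on $[0,R+s]$. So $R$ is right-blocked. It is left-blocked by uniqueness of $a$ if $R>0$, and by $f_p(-s)\ge f_p(s)$ if $R=0$.
\end{proof}

\begin{rmk}\label{cantor}
Let $h$ be as in the corollary. If it has no affine piece, solvability is equivalent to convexity. The same holds if $h\in C^2(0,\infty)$. Indeed, if $R<\infty$, the second condition forces $R>0$ and confines $h'$ to a countable set almost everywhere on $(R,\infty)$. Then $h''=0$ there, so $h$ is convex, a contradiction.

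This is false in $C^1$. Let $h'$ vanish outside $[1,3]$, rise from $0$ to $1$ as the Cantor function on $[1,2]$, and be symmetric about $2$. Then $h$ is bounded and nonconstant, yet $h(\|x-y\|)$ is solvable for every norm.
\end{rmk}

\begin{rmk}
Strict convexity cannot be dropped from (iii). For the maximum norm on $\R^2$, \emph{every} nonincreasing l.s.c.\ $h$ gives a solvable cost, although $\sin r-2r$, for instance, violates (H1).

To see this, split an optimal plan as $\gamma_1+\gamma_2$, with $\|x-y\|=|x_i-y_i|$ $\gamma_i$-almost everywhere. Let $\varrho$ be the density of $\mu$. The densities $0\le g\le\varrho$ with the same $x_1$- and $x_2$-marginals as $\gamma_1$ form a nonempty weakly compact convex subset of $L^1$. As in \cite{GKRS}, an extreme point has the form $\varrho1_E$. Indeed, a set of positive measure on which $\eta\le g\le\varrho-\eta$ contains four disjoint translates $B+z$, $z\in\{0,t\}^2$, of a set of positive measure, and one can perturb $g$ on them with alternating signs.

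The conditional measures of $\mu$ on coordinate lines are nonatomic. So there is a map $T$ such that $(x_1,T(x))$ has under $\mu_{|E}$ the law of $(x_1,y)$ under $\gamma_1$, and $(x_2,T(x))$ has under $\mu_{|E^c}$ the law of $(x_2,y)$ under $\gamma_2$. It is optimal because $h(\|z\|)\le h(|z_i|)$.

We do not determine the exact condition for a fixed norm that is not strictly convex when $h$ is not nondecreasing.
\end{rmk}

\section{Singular source measures}

We return to the costs of \cite{CDS} and remove absolute continuity. A \emph{graph in direction} $v\neq0$ is a Borel set that meets each line parallel to $v$ at most once. Call a norm \emph{tame} if its unit ball has at most countably many faces of positive dimension. All planar norms and all crystalline norms are tame.

\begin{thm}\label{source}
Let $d\ge2$, let $\mu$ be a compactly supported probability measure on $\R^d$, and let $h:[0,\infty)\to\R$ be strictly convex and increasing. An optimal map exists for every tame norm and every compactly supported $\nu$ if and only if $\mu$ vanishes on all graphs in all directions.
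\end{thm}

\begin{proof}
For sufficiency we adapt the exchange argument of \cite{LMX}. Put $c(z)=h(\|z\|)$ and $k(z)=|z|^2$. Let $\gamma$ minimize the $k$-cost among the $c$-optimal plans. As in Lemma \ref{mono}, it is concentrated on a Borel set $\Gamma$ on which no swap lowers $(c,k)$ lexicographically. Let $V$ be a countable set of nonzero vectors containing a dense subset of $\R^d$ and of the direction space of each face of positive dimension.

Suppose that $(x,x+z_1),(x,x+z_2)\in\Gamma$ with $z_1\neq z_2$. We claim that there are $v\in V$ and a rational $q$ such that one of the following holds:
\begin{itemize}
\item[(A)] $c(z_1+v)-c(z_1)<q<c(z_2)-c(z_2-v)$;
\item[(B)] $c(z_1+v)=c(z_1)$, $c(z_2-v)=c(z_2)$, and (A) holds with $k$ in place of $c$.
\end{itemize}
Let $m=(z_1+z_2)/2$ and $v_0=(z_2-z_1)/2$. If $2c(m)<c(z_1)+c(z_2)$, any $v$ close to $v_0$ gives (A). Otherwise $\|z_1\|=\|z_2\|=\|m\|=:r>0$. Then $m/r$ is in the relative interior of a proper face, and this face contains $z_1/r$ and $z_2/r$. Any $v$ close to $v_0$ in its direction space gives (B).

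Fix $v$, $q$ and one of the two alternatives, and let $G$ be the corresponding analytic set of points $x$. Suppose that $G$ contains $x$ and $x'=x-tv$ with $0<t\le1$. Swap the first displacement $z_1$ at $x$ with the second displacement $z_2'$ at $x'$. They become $z_1+tv$ and $z'_2-tv$. By convexity, this lowers $c$ in case (A). In case (B) it lowers $k$ without raising $c$. Both are impossible. So every compact subset of $G$ of Euclidean diameter at most $|v|$ is a graph, and $\mu(G)=0$. There are countably many sets $G$, so $\gamma$ is induced by a map.

Conversely, let $\mu$ charge a graph $A$ in direction $v$. Choose a tame norm whose unit ball has a one-dimensional face $F$ parallel to $v$, and let $u$ be the midpoint of $F$. Let $\nu$ be the convolution of $\mu$ with the uniform measure on $F$. The obvious plan has cost $h(1)$, and every plan has mean displacement $u$. By Jensen's inequality, an optimal plan has $\|y-x\|=1$ almost everywhere. Since its mean displacement lies in the face $F$, it has $y-x\in F\subset u+\R v$ almost everywhere.

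If $T$ were an optimal map, Lusin's theorem would give a compact set $A'\subset A$ with $\mu(A')>0$, on which $T$ is continuous and $T(x)\in x+u+\R v$. Then $T(A')$ is a graph in direction $v$. Fubini's theorem gives $\nu(T(A'))=0$, which contradicts $T_\#\mu=\nu$.
\end{proof}

\begin{rmk}
The condition is strictly weaker than absolute continuity. Let $\mu$ be rotation invariant in $\R^2$, and let the law $m$ of $|x|$ be nonatomic. In any orthonormal coordinates, the law of $(x_1,|x|)$ is absolutely continuous with respect to $\Leb^1\otimes m$. By Fubini's theorem, $\mu$ vanishes on all graphs. Thus \cite[Theorem 4.1]{CDS} holds for $\mu$, even when $m$ is singular. We do not characterize the admissible sources for norms that are not tame.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AKP} L. Ambrosio, B. Kirchheim, A. Pratelli, \emph{Existence of optimal transport maps for crystalline norms}, Duke Math. J. 125 (2004), 207--241.

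\bibitem{BarBia} M. Bardelloni, S. Bianchini, \emph{The decomposition of optimal transportation problems with convex cost}, arXiv:1409.0515.

\bibitem{BGMS} M. Beiglb\"ock, M. Goldstern, G. Maresch, W. Schachermayer, \emph{Optimal and better transport plans}, J. Funct. Anal. 256 (2009), 1907--1927.

\bibitem{BiaDan} S. Bianchini, S. Daneri, \emph{On Sudakov's type decomposition of transference plans with norm costs}, arXiv:1311.1918.

\bibitem{CDS} G. Carlier, L. De Pascale, F. Santambrogio, \emph{A strategy for non-strictly convex transport costs and the example of $\|x-y\|^p$ in $\R^2$}, Commun. Math. Sci. 8 (2010), 931--941; arXiv:0909.2804.

\bibitem{CavHue} F. Cavalletti, M. Huesmann, \emph{Existence and uniqueness of optimal transport maps}, arXiv:1301.1782.

\bibitem{ChaDeP} T. Champion, L. De Pascale, \emph{The Monge problem in $\R^d$}, Duke Math. J. 157 (2011), 551--572.

\bibitem{ChaDePtw} T. Champion, L. De Pascale, \emph{On the twist condition and $c$-monotone transport plans}, Discrete Contin. Dyn. Syst. 34 (2014), 1339--1353.

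\bibitem{CFK} C. Cotar, G. Friesecke, C. Kl\"uppelberg, \emph{Density functional theory and optimal transportation with Coulomb cost}, Comm. Pure Appl. Math. 66 (2013), 548--599.

\bibitem{GaMc} W. Gangbo, R. J. McCann, \emph{The geometry of optimal transportation}, Acta Math. 177 (1996), 113--161.

\bibitem{Gig} N. Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012), 990--999.

\bibitem{GKRS} S. Gutmann, J. H. B. Kemperman, J. A. Reeds, L. A. Shepp, \emph{Existence of probability measures with given marginals}, Ann. Probab. 19 (1991), 1781--1797.

\bibitem{Kel} M. Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, arXiv:1704.05422.

\bibitem{LMS} S. Li, M. Magnabosco, T. Schultz, \emph{Metric conditions that guarantee existence and uniqueness of optimal transport maps}, arXiv:2410.22567.

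\bibitem{LMX} G. Liu, M. Magnabosco, Y. Xia, \emph{On the existence of $L^p$-optimal transport maps for norms on $\R^N$}, arXiv:2410.22576.

\bibitem{PPS} P. Pegon, D. Piazzoli, F. Santambrogio, \emph{Full characterization of optimal transport plans for concave costs}, arXiv:1311.3406.

\bibitem{Sud} V. N. Sudakov, \emph{Geometric problems in the theory of infinite-dimensional probability distributions}, Proc. Steklov Inst. Math. 141 (1979), 1--178.

\end{thebibliography}

\end{document}
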